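\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\ind}{\mathbf{1}}

\title{Invasion percolation with trapping in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study site invasion percolation on $\Z^d$, $d\ge3$, with and without
trapping. Simulations going back to Wilkinson and Willemsen \cite{WW} indicate
that, unlike in the plane, trapping does not change the fractal dimension of
the invaded region. We prove this in a form that is sharp up to constant
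factors: the two invaded regions hit any given set with comparable
probabilities, they have comparable volumes, and within radius $n$ the distance
between them is of order $(\log n)^{1/(d-1)}$. We also show that a positive
fraction of a large critical percolation cluster lies on its external hull.
\end{abstract}

\section{Introduction}

Invasion percolation describes the slow displacement of one fluid by another in
a porous medium. Wilkinson and Willemsen \cite{WW} formulated two versions of
it. In the first, the invader always enters the neighbouring pore of least
resistance. In the second, the displaced fluid is incompressible, so that a pore
which has been cut off from the outside is \emph{trapped} and can no longer be
entered. The rigorous theory (see e.g.\ \cite{CCN85,CCN87,Jarai}) deals almost
entirely with the first version. The second is harder to handle, because the
rule for a single step involves connections at arbitrarily large distances.

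In \cite{WW} it was found numerically that trapping lowers the dimension of the
invaded region in the plane, from about $1.89$ to about $1.82$, but that on the
cubic lattice both versions give about $2.52$. Much larger simulations
\cite{SKPS} confirm this. The usual explanation is that in three dimensions
both fluids can percolate at the same time. As far as we know, the equality of
the two dimensions has not been proved for any $d\ge3$. Here we prove it for all
$d\ge 3$.

This section contains the definitions and the results, and Section~\ref{proofs}
contains the proofs. We use \cite{Grimmett} as a general reference.

\smallskip\noindent
Paths and connectivity in $\Z^d$ refer to nearest neighbours. For
$A\subset\Z^d$, let $\partial A$ be the set of sites outside $A$ that have a
neighbour in $A$. If $A$ is finite, its \emph{exterior} $\ext(A)$ is the unique
infinite component of $\Z^d\setminus A$. Give the sites independent weights
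$\tau(x)$, uniform on $[0,1]$.

The \emph{invasion without trapping} starts from $v_0=0$ and $I_0=\{0\}$. Given
$I_n$, let $v_{n+1}$ be the site of smallest weight in $\partial I_n$, and put
$I_{n+1}=I_n\cup\{v_{n+1}\}$. The \emph{invasion with trapping} starts from
$T_0=\{0\}$, and $T_{n+1}$ is obtained from $T_n$ by adding the site of smallest
weight in
\[
\partial T_n\cap\ext(T_n).
\]
The invaded regions are $I=\bigcup_n I_n$ and $T=\bigcup_n T_n$.

Informally, water is injected at the origin into a rock filled with oil. Water
can take over a pore only if the oil in it can flow away to infinity through
other oil-filled pores. Each time the water closes around a pocket of oil, that
pocket is lost to it for good. The question is whether these losses, which can
occur on every length scale, add up to almost all of $I$.

It is known that $T\subset I$. More precisely, the process with trapping is
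obtained from the one without by skipping steps \cite[Section 4.1.4]{MG}. We
know of no earlier rigorous comparison in the other direction. A static form of
trapping, in which one asks whether the complement of the infinite Bernoulli
cluster percolates, is studied in \cite{PNM,GHK,BDNS}. Those results concern a
typical site of the lattice, whereas we need to know what happens at the very
untypical sites selected by the invasion.

We write $|A|$ for the cardinality of $A$ and $\|x\|$ for the maximum norm, in
which all distances are measured. Let $B(n)=\{x\in\Z^d:\|x\|\le n\}$, and let
$p_c$ be the critical probability of site percolation on $\Z^d$.
\emph{Throughout, $d\ge3$, and $c,C$ denote positive finite constants that
depend only on $d$.} The notation $f\asymp g$ means $cg\le f\le Cg$.

Our main result compares $T$ and $I$ inside an arbitrary set.

\begin{theorem}\label{thm:main}
There are $c$ and $C$ such that for every finite $S\subset\Z^d$,
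\begin{equation}\label{e:hit}
c\,P(I\cap S\ne\emptyset)\le P(T\cap S\ne\emptyset)\le P(I\cap S\ne\emptyset),
\end{equation}
and for every $k\ge1$,
\begin{equation}\label{e:dev}
P\big(|I\cap S|\ge k,\ |T\cap S|<c\,|I\cap S|\big)
\le C\exp\{-ck^{1/d}\}\,P(I\cap S\ne\emptyset).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] Almost surely, $|T\cap B(n)|\asymp|I\cap B(n)|$ for all large $n$.
In particular, $\log|T\cap B(n)|/\log n$ and $\log|I\cap B(n)|/\log n$ have the
same upper limit and the same lower limit.
\item[(b)] For each $m\ge1$, the ratio $E|T\cap S|^m/E|I\cap S|^m$ is bounded
away from $0$, uniformly in the finite nonempty set $S$.
\item[(c)] For each $S\subset\Z^d$, almost surely $T\cap S$ is infinite if and
only if $I\cap S$ is infinite.
\end{itemize}
\end{corollary}

Simulations usually measure the volume at breakthrough. Let $M_I(L)$ and
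$M_T(L)$ be the numbers of sites that the two processes have invaded when they
first reach distance $L$ from the origin.

\begin{theorem}\label{thm:time}
Almost surely, $|T\cap I_n|\ge cn$ for all large $n$, and $M_T(L)\asymp M_I(L)$
for all large $L$.
\end{theorem}

Next we determine how far the two regions are from each other.

\begin{theorem}\label{thm:dist}
Almost surely, for all large $n$,
\[
\max_{x\in I\cap B(n)}\operatorname{dist}(x,T)\asymp(\log n)^{1/(d-1)}.
\]
\end{theorem}

Thus $T$ and $I$, as closed subsets of $\mathbb R^d$, have the same
subsequential scaling limits.

There is an analogous question for Bernoulli percolation. Let $\cC$ consist of
the origin and all sites that can be reached from it through sites of weight less
than $p_c$. This is the critical cluster of the origin, given that the origin is
open. Its \emph{external hull} $\cH$ is the set of sites of $\cC$ adjacent to an
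infinite component of $\Z^d\setminus\cC$. On the triangular lattice the hull and
the cluster have different dimensions, $7/4$ and $91/48$ \cite{SW,LSW}. In three
dimensions simulations suggest that they are equal \cite{SBD}.

\begin{theorem}\label{thm:hull}
Theorem~\ref{thm:main} holds with $(I,T)$ replaced by $(\cC,\cH)$ and with
$k^{1/d}$ replaced by $k^{(d-1)/d}$. Moreover,
\begin{equation}\label{e:hull}
P\big(|\cH|<c\,|\cC|\ \big|\ |\cC|\ge k\big)\le C\exp\{-ck^{(d-1)/d}\},
\qquad k\ge1.
\end{equation}
\end{theorem}

\noindent{\bf Remarks:} (i) A constant factor really is lost in
\eqref{e:hit}. We show at the end of Section~\ref{s:dist} that
$P(x\in T)\le(1-c)P(x\in I)$ whenever $\|x\|\ge3$.

\noindent(ii) We do not need, or prove, the existence of critical exponents.

\noindent(iii) The results concern the site model of \cite{WW}. The proofs do not
cover the variant in which the weights are on the bonds while the displaced fluid
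escapes through the sites.

\section{Proofs of the main results}\label{proofs}

The constants $c$ and $C$ may change from line to line. Constants with an index
keep their value.

\subsection{Preliminaries}

Call a site \emph{high} if its weight exceeds $1/2$, and \emph{low} otherwise.
By a \emph{cluster of} a set $D$ we mean a component of the set of high sites in
$D$. A cube of side $s$ has $s^d$ sites. We use the Harris--FKG inequality and
the following four results on site percolation.

\begin{enumerate}
\item \textbf{\cite{CR}} We have $p_c<1/2$ for $d=3$, and hence for all $d\ge3$.
So the high sites and the low sites are both supercritical. Let $\theta>0$ be the
probability that the origin is in an infinite connected set of high sites.

\item \textbf{\cite{GM}} Supercritical site percolation percolates in
sufficiently thick slabs. Hence there are $L\geq 1$ and $\eta\in(0,1)$ such that
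each site of $\{1,\dots,L\}\times\Z^{d-1}$ lies, with probability at least
$\eta$, on an infinite self-avoiding path of low sites in this slab.

\item \textbf{\cite{Pisztora,PP}} (The second reference treats the site model.)
Let $0<\zeta<1/2$. There is $c(\zeta)>0$ such that for all large $s$, with
probability at least $1-\exp\{-c(\zeta)s^{d-1}\}$, a cube of side $s$ has exactly
one cluster with more than $\zeta\theta s^d$ sites, and this cluster has at least
$(1-\zeta)\theta s^d$ sites.

\item \textbf{\cite[Lemma 6.1]{Cerf}} For all $x\in\Z^d$,
\begin{equation}\label{e:cerf}
P(x\in\cC)\ge c\,(1+\|x\|)^{-2d(d-1)}.
\end{equation}
\end{enumerate}

Put $\delta=\theta/2$. A cluster of a cube of side $s$ is \emph{large} if it has
at least $\delta s^d$ sites. The cube is \emph{good} if it has a large cluster
and each of its clusters with at least $2^{-d}\delta s^d$ sites is large. Item 3
with $\zeta=2^{-d-2}$ gives, for large $s$,
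\begin{equation}\label{e:good}
P(\text{a given cube of side $s$ is not good})\le\exp\{-cs^{d-1}\}.
\end{equation}

We attach to each site $x$ a sequence of cubes pointing away from the origin. Let
$\sigma_i=1$ if $x_i\ge0$ and $\sigma_i=-1$ otherwise, and define
\[
D(x,s)=\big\{x+(\sigma_1a_1,\dots,\sigma_da_d):\ 1\le a_1\le s,\quad
0\le a_2,\dots,a_d\le s-1\big\}.
\]
These cubes increase with $s$ and have the common corner $x^+=x+\sigma_1e_1$,
which is a neighbour of $x$. Their union $D(x,\infty)$ contains neither $x$ nor
$0$, and all its sites have norm at least $\|x\|$. If $D(x,2s)$ is good, every
large cluster of $D(x,s)$ is contained in a large cluster of $D(x,2s)$. This
gives the first of two observations.

\medskip\noindent\emph{Observations}
\begin{itemize}
\item[(a)] If $D(x,2s),D(x,4s),\dots$ are all good, then every large cluster of
$D(x,s)$ is contained in an infinite cluster of $D(x,\infty)$.
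\item[(b)] Let $A=I$ or $A=\cC$. Almost surely, every path that starts in
$A\cup\partial A$ and has all weights less than $p_c$ is contained in $A$. In
particular $\cC\subset I$.
\end{itemize}
For (b) it is enough that no site of $\partial A$ has weight less than $p_c$. For
$\cC$ this holds by definition. If a site of $\partial I$ had weight less than
some rational $p<p_c$, then so would all but finitely many sites of $I$. There
would then be an infinite connected set of sites of weight less than $p$, which
has probability zero.

Say that $v_n$ is \emph{free} if $n=0$ or $v_n\in\ext(I_{n-1})$. The next lemma
is the observation from \cite{MG} mentioned in the Introduction. We include its
short proof.

\begin{lemma}\label{lem:free}
The process with trapping invades exactly the free sites, in the order in which
they appear in $v_0,v_1,\dots$
\end{lemma}

\begin{proof}
Let $F_n$ be the set of free sites in $I_n$. If $1\le m\le n$ and $v_m$ has a
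neighbour in $\ext(I_n)\subset\ext(I_{m-1})$, then $v_m$ is free. Hence
$\partial I_n\cap\ext(I_n)=\partial F_n\cap\ext(I_n)$.

We show by induction that $\ext(F_n)=\ext(I_n)$ and $F_n=T_{|F_n|-1}$. If
$v_{n+1}$ is not free, neither $F_n$ nor $\ext(I_n)$ changes. If it is free, it
has the smallest weight in
$\partial I_n\cap\ext(I_n)=\partial F_n\cap\ext(F_n)$, so it is the next site of
the process with trapping. Both exteriors then become the infinite component of
$\ext(I_n)\setminus\{v_{n+1}\}$. Finally, there are infinitely many free sites,
since the first invaded site of each given norm is free.
\end{proof}

We will often use that the invasion knows nothing about a region until it arrives
there. Let $A$ be one of the sets $I$, $I_n$ or $\cC$. Each is the result of
running the invasion up to a time $\nu\le\infty$. For $\cC$, stop just before the
first step onto a site of weight at least $p_c$, and use Observation (b) if this
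never happens. Write $\bar I_m=I_m\cup\partial I_m$ and $\bar I_{-1}=\emptyset$.
In all three cases the weights in $\bar I_{m-1}$ determine whether $\nu\ge m$,
and they determine $v_0,\dots,v_m$.

A finite family of cubes or slabs is \emph{separated} if its members are at
distance at least $3$ from each other. A member $Q$ is \emph{touched} if it meets
$A\cup\partial A$, and its \emph{touching time} is the first $m$ with
$Q\cap\bar I_m\ne\emptyset$. Its \emph{entrance} is the origin if $0\in Q$, and
otherwise the unique neighbour of $v_m$ in $Q$. By separation, the touching times
are distinct. List the touched members in order of these times as
$Q_1,\dots,Q_N$, with entrances $y_1,\dots,y_N$. Let $\cF_i$ be generated by the
sequence of sites invaded up to the touching time of $Q_i$ (up to $\nu$ if $N<i$)
and by the weights in those of $Q_1,\dots,Q_{i-1}$ that exist.

\begin{lemma}\label{lem:fresh}
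On $\{N\ge i\}$, conditionally on $\cF_i$, the weights in $Q_i$ are independent
and uniform. Suppose that for each member $Q$ and each possible entrance $y$ we
are given a function $f(Q,y)\ge0$ of the weights in $Q$, with $Ef(Q,y)\le1$. Then
\[
P\Big(N\ge1,\ \prod_{i=1}^Nf(Q_i,y_i)\ge u\Big)\le u^{-1}P(N\ge1),\qquad u>0.
\]
\end{lemma}

\begin{proof}
Fix a possible value of $(v_0,\dots,v_m)$ for which $Q$ is the $i$th touched
member and has touching time $m$. This fixes $y_i$ and $Q_1,\dots,Q_{i-1}$. The
event that $\nu\ge m$ and this value occurs depends only on the weights in the
corresponding set $\bar I_{m-1}$. That set and $Q_1,\dots,Q_{i-1}$ are disjoint
from $Q$, which proves the first claim. It follows that
$\prod_{i\le\min(l,N)}f(Q_i,y_i)$, $l\ge0$, is a supermartingale with respect to
$(\cF_{l+1})$. Since $N$ is bounded and $\{N\ge1\}\in\cF_1$, Markov's inequality
gives the second claim.
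\end{proof}

Let $\rho$ be the supremum of the norms of the high sites in $I$, with $\rho=0$
if there are none. The following bound comes from the slab argument of
\cite{CCN85,CCN87}.

\begin{lemma}\label{lem:rho}
$P(\rho\ge R)\le Ce^{-cR}$ for all $R\ge0$.
\end{lemma}

\begin{proof}
We may assume that $l=\lfloor R/3L\rfloor\ge1$. The slabs
$\{x:3jL<x_1\le3jL+L\}$, $0\le j<l$, form a separated family. Suppose that $v_n$
is high and has first coordinate at least $R$. Then $I_{n-1}$ meets all $l$
slabs, so their entrances lie in $\bar I_{n-1}$. Also, every site of
$\partial I_{n-1}$ is high. Hence no entrance lies on an infinite low path. Apply
Lemma~\ref{lem:fresh} with $f(Q,y)$ equal to $(1-\eta)^{-1}$ times the indicator
that $y$ is on no infinite low path in $Q$. This bounds the probability of our
event by $(1-\eta)^l$. Now sum over the $2d$ directions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

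Call a site $x$ \emph{vented} if $x^+$ belongs to an infinite cluster of
$D(x,\infty)$. If $\|x\|>\rho$, such a cluster is disjoint from $I$. By
Lemma~\ref{lem:free},
\begin{equation}\label{e:vent}
x\in I,\quad x\text{ vented},\quad\|x\|>\rho\qquad\Longrightarrow\qquad x\in T.
\end{equation}
Most of the work goes into the following statement.

\begin{proposition}\label{prop:vent}
Let $A=I$ or $A=\cC$, and let $S$ be finite. Put $K=|A\cap S|$ and $h=P(K\ge1)$,
and let $K'$ be the number of vented sites in $A\cap S$. Then, with constants
that do not depend on $S$,
\begin{align}
P(K'\ge1)&\ge ch,\label{e:p1}\\
P(K\ge k,\ K'<c_1K)&\le Ch\exp\{-ck^{(d-1)/d}\},\qquad k\ge1.\label{e:p2}
\end{align}
\end{proposition}

The difficulty is that $h$ can be arbitrarily small and $S$ arbitrarily large, so
we cannot simply discard the event that some cube near $S$ is not good. Instead
we compare two risks that the invasion runs whenever it arrives at a new box of
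size $s$ near $S$. With probability at least $e^{-Cs}$ the box leads it into $S$,
and with probability at most $e^{-cs^{d-1}}$ the box contains an obstruction.
Since $d-1>1$, the second risk is much smaller than the first, and the error at
each scale is $h$ times a summable factor. Bounding every term of a decomposition
over scales by a summable multiple of the main term is a device used for planar
invasion percolation in \cite{Jarai,BJV}.

We first set up the boxes. In this subsection $s$ always denotes a large power of
$2$. For $a\in\Z^d$ consider the \emph{cell} $sa+[0,s)^d$ and the \emph{box}
$Q=sa+[-2s,3s)^d$ around it. We keep only the boxes whose cell meets $S$, and for
each we choose a \emph{target} $x_Q\in S$ in its cell. According to the value of
$a$ modulo $6$, these boxes fall into $J=6^d$ separated families. For $x$ in the
cell, $D(x,s)$ lies in $Q$ and does not meet the outermost layer of $Q$.

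A possible entrance $y$ of $Q$ is either the origin or a site of the outermost
layer, so $y\notin D(x_Q,s)$. Fix a path from $y$ to $x_Q$ in
$Q\setminus D(x_Q,s)$ with at most $Cs$ sites. To get one, move from each of the
two points in a straight line away from $D(x_Q,s)$ to the outermost layer, and
join the endpoints within that layer. We say that $Q$, with entrance $y$, is
\begin{itemize}
\item \emph{primed} if all weights on this path are less than $p_c$ and $x_Q^+$
lies in a large cluster of $D(x_Q,s)$;
\item \emph{bad} if $D(x,s)$ is not good for some $x$ in the cell of $Q$.
\end{itemize}
Both events depend only on the weights in $Q$. There are constants $C_1$ and
$\kappa>0$ such that for all large $s$,
\begin{equation}\label{e:risks}
P(\text{primed})\ge\alpha_s:=e^{-C_1s},\qquad
P(\text{bad})\le e^{-3\lambda_s},\quad\text{where }\lambda_s:=\kappa s^{d-1}.
\end{equation}
The second bound follows from \eqref{e:good}. For the first, $D(x_Q,s)$ has a
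large cluster with probability at least $1/2$, so some fixed site $z$ lies in a
large cluster with probability at least $\delta/2$. A shortest path from $x_Q^+$
to $z$ is high with probability at least $2^{-ds}$. By Harris--FKG, $x_Q^+$ is in
a large cluster with probability at least $2^{-ds}\delta/2$. The condition on the
path from $y$ to $x_Q$ is independent of this and has probability at least
$p_c^{Cs}$.

Let $N_{s,j}$ be the number of touched boxes in the $j$th family at scale $s$.
Let $Z_{s,j}$ be the number of these that are primed, and $Y_{s,j}$ the number
that are bad. If $A=I$ or $A=\cC$, the target of a touched primed box belongs to
$A$, by Observation (b). Applying Lemma~\ref{lem:fresh} to the first touched box,
we obtain
\begin{equation}\label{e:ZK}
Z_{s,j}\le K,\qquad \alpha_sP(N_{s,j}\ge1)\le P(Z_{s,j}\ge1)\le h.
\end{equation}

We now fix a base scale $r$, a power of $2$ depending only on $d$. Put
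\[
\varepsilon=\exp\{-r^{3/2}\},\qquad\gamma=\frac{\alpha_r}{4Jr^d}.
\]
Since $\lambda_s\ge\kappa s^2$, we can take $r$ so large that \eqref{e:risks} and
$\alpha_s\ge2e^{-\lambda_s}$ hold for all $s\ge r$, and
\begin{gather}
\sum_{s>r}J\alpha_s^{-1}e^{-\lambda_s/2}\le\varepsilon,\qquad
\sum_{s>r}4Js^d\lambda_s^{-1}e^{-\lambda_s}\le\varepsilon,\label{e:r1}\\
\varepsilon\le\frac\gamma4,\qquad
\varepsilon+J\alpha_r^{-1}e^{-\gamma/\varepsilon}\le\frac{\alpha_r}{2J}.
\label{e:r2}
\end{gather}
Let $X$ be the number of $x\in A\cap S$ such that $D(x,s)$ is not good for some
$s>r$, and let $Z^*=\sup_{s>r}\max_j Z_{s,j}$.

\begin{lemma}\label{lem:X}
There is a constant $C_2$ such that, in the setting of
Proposition~\ref{prop:vent},
\[
P\big(X>\varepsilon Z^*+C_2t^{d/(d-1)}\big)\le\varepsilon e^{-t}h,\qquad t\ge0.
\]
The same holds for $A=I_n$ and $S=B(n)$, with $h=1$.
\end{lemma}

\begin{proof}
In both cases $P(N_{s,j}\ge1)\le h/\alpha_s$: in the first by \eqref{e:ZK}, and
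in the second trivially. Fix $s>r$ and $j$, write $\mu_s=e^{-\lambda_s}$, and
take
\[
f=\exp\{\lambda_s\ind_{\rm bad}-\mu_s\ind_{\rm primed}\}
\le\exp\{-\mu_s\ind_{\rm primed}\}+e^{\lambda_s}\ind_{\rm bad}.
\]
By \eqref{e:risks}, $Ef\le1-\alpha_s\mu_s/2+\mu_s^2\le1$. So
Lemma~\ref{lem:fresh} gives
\begin{equation}\label{e:scale}
P\big(\lambda_sY_{s,j}-\mu_sZ_{s,j}\ge t+\lambda_s/2\big)
\le h\,\alpha_s^{-1}e^{-t-\lambda_s/2}.
\end{equation}
By \eqref{e:r1}, the sum of these bounds over $s>r$ and $j$ is at most
$\varepsilon e^{-t}h$.

Suppose that none of the events in \eqref{e:scale} occurs. If $Y_{s,j}\ge1$, then
$Y_{s,j}-1/2\ge Y_{s,j}/2$, and therefore
$1\le Y_{s,j}<4\lambda_s^{-1}\max(\mu_sZ^*,t)$. When this maximum equals $t$, it
follows that $\lambda_s<4t$. So in all cases
\[
Y_{s,j}\le\frac{4\mu_sZ^*}{\lambda_s}+\frac{4t}{\lambda_s}\ind\{\lambda_s<4t\}.
\]
Each site counted by $X$ lies in the cell of a touched bad box of some scale
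$s>r$. Using \eqref{e:r1} again,
\[
X\le\sum_{s>r}\sum_js^dY_{s,j}
\le\varepsilon Z^*+\frac{4Jt}{\kappa}\sum_{s:\ \kappa s^{d-1}<4t}s.
\]
The last sum runs over powers of $2$, so it is at most $2(4t/\kappa)^{1/(d-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vent}]
Let $Z=\sum_jZ_{r,j}$. The targets of the touched primed boxes of scale $r$ are
distinct sites of $A\cap S$. By Observation (a), each of them is vented unless it
is counted by $X$. Thus
\begin{equation}\label{e:KZX}
K'\ge Z-X.
\end{equation}

We first bound $Z$ from below. Each site of $A\cap S$ lies in the cell of a
touched box of scale $r$, so $N_{r,j}\ge K/(Jr^d)$ for some $j$. If $K\ge k$ and
$Z<\gamma K$, then for this $j$,
\[
\tfrac12\alpha_rN_{r,j}-Z_{r,j}\ge2\gamma K-\gamma K\ge\gamma k.
\]
The function $f=\exp\{\alpha_r/2-\ind_{\rm primed}\}$ has mean at most
$e^{\alpha_r/2}(1-\alpha_r/2)\le1$. By Lemma~\ref{lem:fresh} and \eqref{e:ZK},
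for all real $k\ge1$,
\begin{equation}\label{e:Z}
P(K\ge k,\ Z<\gamma K)\le J\alpha_r^{-1}h\,e^{-\gamma k}.
\end{equation}

To prove \eqref{e:p2}, apply Lemma~\ref{lem:X} with $t$ given by
$C_2t^{d/(d-1)}=\gamma k/4$. Suppose that $K\ge k$ and that neither the event in
that lemma nor the event in \eqref{e:Z} occurs. Since $Z^*\le K$ and
$\varepsilon\le\gamma/4$, we have $X\le\gamma K/2$ and $Z\ge\gamma K$. By
\eqref{e:KZX} this proves \eqref{e:p2}, with $c_1=\gamma/2$.

To prove \eqref{e:p1}, note that $P(N_{r,j}\ge1)\ge h/J$ for some $j$. Hence
$P(Z\ge1)\ge\alpha_rh/J$ by \eqref{e:ZK}. Remove from $\{Z\ge1\}$ the event in
Lemma~\ref{lem:X} with $t=0$ and the event in \eqref{e:Z} with $k=1/\varepsilon$.
By \eqref{e:r2}, what remains has probability at least $\alpha_rh/(2J)$. On the
remaining event $X\le\varepsilon K$. If $K<1/\varepsilon$, then $X=0<Z$. If
$K\ge1/\varepsilon$, then $X\le\varepsilon K<\gamma K\le Z$. In both cases
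$K'\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound in \eqref{e:hit} holds because $T\subset I$. Let $S$ be nonempty,
let $R=\min_{x\in S}\|x\|$, and use the notation of Proposition~\ref{prop:vent}
with $A=I$. By \eqref{e:cerf} and Observation (b), $h\ge c(1+R)^{-2d(d-1)}$.
Together with Lemma~\ref{lem:rho}, this gives
\begin{equation}\label{e:rhoh}
P\big(\rho\ge\max(R,u)\big)\le Ch\,e^{-c(R+u)},\qquad u\ge0.
\end{equation}

By \eqref{e:vent}, $P(T\cap S\ne\emptyset)\ge P(K'\ge1)-P(\rho\ge R)$. So
\eqref{e:p1} and \eqref{e:rhoh} prove the lower bound in \eqref{e:hit} when $R$
exceeds some constant $R_0$. For $R\le R_0$ it suffices that $P(x\in T)>0$ for
each of the finitely many $x\in B(R_0)$. Fix a shortest path from $0$ to $x$.
With positive probability its sites are low and all other sites adjacent to it
are high. The invasion then begins by following this path, which avoids
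$D(x,\infty)$, so $x$ is free.

Now suppose that $K\ge k$ and $K'\ge c_1K$, but $|T\cap S|<c_1K/2$. By
\eqref{e:vent}, $B(\rho)$ contains more than $c_1k/2$ sites of $S$. Hence
$\rho\ge R$ and $2\rho+1\ge(c_1k/2)^{1/d}$. By \eqref{e:rhoh} this has probability
at most $Ch\exp\{-ck^{1/d}\}$. Adding \eqref{e:p2} gives \eqref{e:dev}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Since $|I\cap B(n)|>n$, part (a) follows from \eqref{e:dev} and the
Borel--Cantelli lemma. For (b), \eqref{e:dev} gives
\[
E|I\cap S|^m\le c^{-m}E|T\cap S|^m
+CP(I\cap S\ne\emptyset)\sum_{k\ge1}k^m\exp\{-ck^{1/d}\},
\]
and $P(I\cap S\ne\emptyset)\le c^{-1}E|T\cap S|^m$ by \eqref{e:hit}. For (c),
apply \eqref{e:dev} to $S\cap B(n)$ and let $n\to\infty$. By Fatou's lemma,
$P(|I\cap S|=\infty,\ |T\cap S|\le m)\le C\exp\{-ck^{1/d}\}$ for every $k>m/c$.
So this probability is zero for each $m$.
\end{proof}

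\subsection{Proof of Theorem \ref{thm:time}}

Here and in the next subsection we need the following deterministic fact.

\begin{lemma}\label{lem:near}
Let $x\in I_n$ with $\|x\|>\rho$, and suppose that
$D(x,s),D(x,2s),D(x,4s),\dots$ are all good. Then $T\cap I_n$ has a site within
distance $s$ of $x$.
\end{lemma}

\begin{proof}
By Observation (a), some $z\in D(x,s)$ belongs to an infinite cluster of
$D(x,\infty)$. This cluster is disjoint from $I$, so $z\in\ext(I_n)$. On a
shortest path from $x$ to $z$, take the last site that belongs to $I_n$. It is
within distance $s$ of $x$. It has a neighbour in $\ext(I_n)$, so it is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Apply Lemma~\ref{lem:X} with $A=I_n$, $S=B(n)$ and $t=\sqrt n$. The touching times
within a family are distinct, so $Z^*\le n+1$. Also $t^{d/(d-1)}\le n^{3/4}$ and
$\varepsilon\le1/4$. By Borel--Cantelli, almost surely $X\le n/3$ for all large
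$n$. Since $\rho<\infty$ almost surely, Lemma~\ref{lem:near} shows that for large
$n$ at least $n/2$ sites of $I_n$ are within distance $2r$ of $T\cap I_n$. Hence
\[
|T\cap I_n|\ge\frac{n}{2(4r+1)^d}.
\]
If $v_n$ is the first invaded site of norm $L$, then $v_n$ is free. So
$M_I(L)=n+1$ and, by Lemma~\ref{lem:free}, $M_T(L)=|T\cap I_n|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dist}}\label{s:dist}

\begin{proof}
For the upper bound, let $s_n$ be the smallest power of $2$ exceeding
$C_3(\log n)^{1/(d-1)}$. If $C_3$ is large enough, \eqref{e:good} and
Borel--Cantelli show that almost surely, for large $n$, the cubes $D(x,2^is_n)$
are good for all $x\in B(n)$ and $i\ge0$. By Lemma~\ref{lem:near}, and since
$0\in T$, every $x\in I\cap B(n)$ is then within distance $\max(s_n,\rho)$ of $T$.

For the lower bound, let $s\ge2$ be any integer and let $Q=z+B(s)$ be a cube that
does not contain the origin. Call $Q$ \emph{sealed} if
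\begin{itemize}
\item[(i)] all sites at distance $s$ from $z$ have weight less than $p_c/2$;
\item[(ii)] all sites at distance $s-1$ from $z$ have weight at least $p_c/2$;
\item[(iii)] the sites $z,z+e_1,\dots,z+(s-1)e_1$ have weight less than $p_c$.
\end{itemize}
These conditions involve at most $Cs^{d-1}$ sites, and each site meets its
conditions with probability at least $p_c/2$. So $Q$ is sealed with probability at
least $\exp\{-C_4s^{d-1}\}$. We claim that, with $A=I$,
\begin{equation}\label{e:seal}
Q\text{ touched and sealed}\qquad\Longrightarrow\qquad
z\in I\ \text{ and }\ \operatorname{dist}(z,T)\ge s.
\end{equation}
The outermost layer of $Q$ is connected and contains the entrance, so $z\in I$ by
(i), (iii) and Observation (b). At the touching time no site of $Q$ has been
invaded. From then until the outermost layer is completely invaded, the boundary
of the invaded set contains a site of this layer. During that period only weights
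less than $p_c/2$ are accepted, so by (ii) the invasion does not enter
$z+B(s-1)$. Afterwards $z+B(s-1)$ is cut off from infinity. Hence it contains no
free site, which proves \eqref{e:seal}.

Now take $s=\lfloor(\log n/(2C_4))^{1/(d-1)}\rfloor$, so that a cube is sealed
with probability at least $n^{-1/2}$. Consider the cubes $z+B(s)\subset B(n)$ with
$z\in(2s+1)\Z^d\setminus\{0\}$. They fall into $2^d$ separated families. Since $I$
contains a path from $0$ to the complement of $B(n)$, it meets at least $cn/s$ of
these cubes. So for large $n$ some family has at least $n^{3/4}$ touched members.
Apply Lemma~\ref{lem:fresh} with $f=(1-n^{-1/2})^{-1}\ind\{Q\text{ not sealed}\}$.
The probability that no touched cube is sealed is then at most
\[
2^d(1-n^{-1/2})^{n^{3/4}}\le2^d\exp\{-n^{1/4}\}.
\]
The lower bound follows from \eqref{e:seal} and Borel--Cantelli.
\end{proof}

To verify Remark (i), let $\|x\|\ge3$ and consider the single cube $Q=x+B(2)$. By
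Lemma~\ref{lem:fresh} and \eqref{e:seal},
$P(x\in I\setminus T)\ge cP(Q\text{ is touched})\ge cP(x\in I)$.

\subsection{Proof of Theorem \ref{thm:hull}}

\begin{proof}
Since $p_c<1/2$, no site of $\cC$ other than the origin is high, and the origin is
not in $D(x,\infty)$. So every vented site of $\cC$ belongs to $\cH$, and the first
assertion follows from Proposition~\ref{prop:vent} with $A=\cC$. Taking $S=B(n)$
and letting $n\to\infty$, Fatou's lemma gives
\[
P\big(|\cC|\ge k,\ |\cH|<c_1|\cC|\big)\le C\exp\{-ck^{(d-1)/d}\}.
\]
By \eqref{e:cerf}, $P(|\cC|\ge k)\ge P(\lceil k\rceil e_1\in\cC)\ge ck^{-2d(d-1)}$.
Dividing the two bounds gives \eqref{e:hull}.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BJV} van den Berg, J., J\'arai, A.A. and V\'agv\"olgyi, B.: The size of a
pond in 2D invasion percolation. Electron. Commun. Probab. \textbf{12}, 411--420
(2007)

\bibitem{BDNS} Bock, B., Damron, M., Newman, C.M. and Sidoravicius, V.:
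Percolation of finite clusters and shielded paths. J. Stat. Phys. \textbf{179},
789--807 (2020)

\bibitem{CR} Campanino, M. and Russo, L.: An upper bound on the critical
percolation probability for the three-dimensional cubic lattice. Ann. Probab.
\textbf{13}, 478--491 (1985)

\bibitem{Cerf} Cerf, R.: A lower bound on the two-arms exponent for critical
percolation on the lattice. Ann. Probab. \textbf{43}, 2458--2480 (2015)

\bibitem{CCN85} Chayes, J.T., Chayes, L. and Newman, C.M.: The stochastic geometry
of invasion percolation. Commun. Math. Phys. \textbf{101}, 383--407 (1985)

\bibitem{CCN87} Chayes, J.T., Chayes, L. and Newman, C.M.: Bernoulli percolation
above threshold: an invasion percolation analysis. Ann. Probab. \textbf{15},
1272--1287 (1987)

\bibitem{Grimmett} Grimmett, G.R.: \textit{Percolation}, 2nd edition. Springer
(1999)

\bibitem{GHK} Grimmett, G.R., Holroyd, A.E. and Kozma, G.: Percolation of finite
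clusters and infinite surfaces. Math. Proc. Cambridge Philos. Soc. \textbf{156},
263--279 (2014)

\bibitem{GM} Grimmett, G.R. and Marstrand, J.M.: The supercritical phase of
percolation is well behaved. Proc. Roy. Soc. London A \textbf{430}, 439--457
(1990)

\bibitem{Jarai} J\'arai, A.A.: Invasion percolation and the incipient infinite
cluster in 2D. Commun. Math. Phys. \textbf{236}, 311--334 (2003)

\bibitem{LSW} Lawler, G.F., Schramm, O. and Werner, W.: One-arm exponent for
critical 2D percolation. Electron. J. Probab. \textbf{7}, no.~2 (2002)

\bibitem{MG} Machta, J. and Greenlaw, R.: The parallel complexity of growth
models. J. Stat. Phys. \textbf{77}, 755--781 (1994)

\bibitem{PP} Penrose, M.D. and Pisztora, A.: Large deviations for discrete and
continuous percolation. Adv. Appl. Probab. \textbf{28}, 29--52 (1996)

\bibitem{Pisztora} Pisztora, A.: Surface order large deviations for Ising, Potts
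and percolation models. Probab. Theory Related Fields \textbf{104}, 427--466
(1996)

\bibitem{PNM} Pokorny, M., Newman, C.M. and Meiron, D.: The trapping transition in
dynamic (invasion) and static percolation. J. Phys. A \textbf{23}, 1431--1438
(1990)

\bibitem{SKPS} Sheppard, A.P., Knackstedt, M.A., Pinczewski, W.V. and Sahimi, M.:
Invasion percolation: new algorithms and universality classes. J. Phys. A
\textbf{32}, L521--L529 (1999)

\bibitem{SW} Smirnov, S. and Werner, W.: Critical exponents for two-dimensional
percolation. Math. Res. Lett. \textbf{8}, 729--744 (2001)

\bibitem{SBD} Strenski, P.N., Bradley, R.M. and Debierre, J.-M.: Scaling behavior
of percolation surfaces in three dimensions. Phys. Rev. Lett. \textbf{66},
1330--1333 (1991)

\bibitem{WW} Wilkinson, D. and Willemsen, J.F.: Invasion percolation: a new form
of percolation theory. J. Phys. A \textbf{16}, 3365--3376 (1983)

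\end{thebibliography}
\end{document}
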